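\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{xspace}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\lptr}{\textsf{LPT with Restart}\xspace}
\newcommand{\alg}{\mathsf{ALG}}
\newcommand{\opt}{\mathsf{OPT}}

\title{Online Makespan Minimization with Restart: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study online makespan minimization on identical machines, where jobs arrive over time and may be killed and restarted. Huang, Kang, Tang, Wu and Zhang (APPROX 2018) show that their algorithm \lptr is $(1.5-\frac{1}{20000})$-competitive on any number of machines, and so beats the largest processing time first (LPT) rule. Their analysis is a long case distinction that ends in two intricate charging arguments for the processing lost to restarts.

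We give a short, self-contained proof for the same algorithm with the same parameters, and obtain the ratio $1.5-\frac{1}{5000}$. The main step bounds the algorithm's backlog by adding three inequalities in which the lost processing cancels. We also give a direct proof of a refined form of their Leftover Lemma.
\end{abstract}

\section{Introduction}\label{sec:intro}

Jobs arrive over time and must be scheduled on $m$ identical machines. Job $j$ becomes known at its release time $r_j$, together with its size $p_j$. The goal is to minimize the makespan, the time at which the last job completes. An online algorithm is $c$-competitive if its makespan $\alg$ is always at most $c$ times the offline optimum $\opt$. In the model with \emph{restart}, the algorithm may kill a running job, which then has to be processed again from the beginning.

\citet{CV97} show that LPT, which gives every free machine the largest pending job, has competitive ratio $1.5$. \citet{HKTWZ18} get below this ratio for all $m$ with the following algorithm.

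\paragraph{\lptr.}
Free machines are filled as in LPT. If a job $j$ arrives while all machines are occupied, let $k$ be the smallest running job. Then $j$ kills $k$ and takes its machine, and $k$ becomes pending, provided that
\begin{compactitem}
\item[1.] no pending job is larger than $j$;
\item[2.] the current run of $k$ has lasted less than $\alpha p_j$; and
\item[3.] $p_j>(1+\beta)p_k$.
\end{compactitem}

\medskip
Their main result \cite[Theorem~1.1]{HKTWZ18} is that the choice $\alpha=\frac1{200}$, $\beta=\sqrt2-1$ achieves the ratio $1.5-\frac1{20000}$. We give a simpler proof of it, which also improves the constant.

\begin{theorem}\label{thm:main}
For every $m$, \lptr with $\alpha=\frac1{200}$ and $\beta=\sqrt2-1$ is $(1.5-\frac1{5000})$-competitive.
\end{theorem}

\paragraph{Our Techniques.}
Scale so that $\opt=1$, and let $p$ be the size of the last job to complete. We keep the outline of \cite{HKTWZ18}, which, following \cite{CV97}, concentrates on this job. A bin-packing argument excludes large $p$, an efficiency argument excludes small $p$, and the difficulty lies in the case $p\approx\frac12$. There the loss from restarts can be as large as the gain from them. Huang et al.\ control this loss by two separate charging schemes \cite[Section~5]{HKTWZ18}.

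We replace both schemes by one lemma. The \emph{backlog} $R_t$ is the total remaining time of the jobs running at $t$, plus the total size of the jobs that have yet to arrive.

\begin{lemma}[Backlog Lemma]\label{lem:backlog}
If $t\le1$ and the smallest job running at $t$ has been running for time $e$, then
\[
R_t\le m\Bigl(1-\frac t2-\frac e{12}\Bigr).
\]
\end{lemma}

In the main case, the algorithm spends the time from some $t\le1-2p$ until the last job starts on this backlog, and the restart rule forces $e\ge\alpha p$. The lemma then gives $\alg\le1+\frac t2-\frac e{12}+p\le\frac32-\frac{\alpha p}{12}$. To prove the lemma we never estimate the bulk of the lost processing. It weakens one upper bound on $R_t$ and strengthens another by the same amount, so we add the two.

The Leftover Lemma of \cite{HKTWZ18} limits how far the algorithm can fall behind the optimum. Its original proof uses two inductions. We prove it by one integration, in a form that weighs busy and idle time separately (Lemma~\ref{lem:leftover}). This refinement makes the case analysis of idle periods in \cite[Section~4.3]{HKTWZ18} unnecessary.

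Besides the outline, we take several ideas from \cite{HKTWZ18}. These are the choice of two jobs that share a machine in the optimum, the split into an overlapping and a disjoint case, the use of the restart rule in these two cases, and paying for a killed run with the job whose completion restarts it. Lemmas~\ref{lem:waiting}, \ref{lem:opening} and~\ref{lem:packing} are variants of their Lemmas~4.1, 4.2 and~4.4 (in the numbering of the arXiv version). Everything we use is proved below.

\paragraph{Other Work.}
Without restart, the optimal deterministic ratio on two machines is $(5-\sqrt5)/2\approx1.382$ \cite{CV97,NS01}. Huang et al.\ also show that restart allows the ratio $1.38$ on two machines; we do not revisit that result. \citet{WYZ23} use the Leftover Lemma to obtain the ratio $1.5-1/O(m^2)$ without restart. A close relative of that lemma appears earlier in the work of \citet{SR13}, who show that every greedy schedule attains at least $\frac34$ of the optimal utilization at all times.

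\paragraph{Organization.}
Section~\ref{sec:prelim} collects basic properties of the algorithm, and Section~\ref{sec:leftover} bounds the leftover. Section~\ref{sec:main} derives Theorem~\ref{thm:main} from the Backlog Lemma, which is proved in Section~\ref{sec:backlog}.

\section{Preliminaries}\label{sec:prelim}

Fix an instance with $\opt=1$ and an optimal schedule. Then $r_j+p_j\le1$ for every job $j$, and the total size $P$ of all jobs is at most $m$. Throughout, $\alpha=\frac1{200}$ and $1+\beta=\sqrt2$.

Jobs of equal size are compared by a fixed order. An \emph{event} is an arrival or a completion. Simultaneous events are handled one at a time in any order, and ``before'' and ``after'' respect this order. We denote an event by its time, and the state \emph{at} an event is the state just before it is handled. Let $J(t)$ be the set of jobs running at $t$. A \emph{run} of a job lasts from a start of that job until it completes or is killed. A time is \emph{busy} if all $m$ machines are running jobs, and \emph{idle} otherwise.

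\begin{fact}\label{fact:basic}
The algorithm has the following properties.
\begin{compactitem}
\item[(a)] Jobs are pending only at busy times. A run starts either at the arrival of its job or at the completion of another job, and the job started is larger than every other pending job.
\item[(b)] If $k$ is killed at $t$, then $J(t)$ consists of $m$ jobs of size at least $p_k$, we have $t<1-\sqrt2p_k$, and the killed run is shorter than $\alpha$.
\item[(c)] No job of size more than $\frac12$ is killed. The total length of all killed runs is at most $\alpha m$.
\end{compactitem}
\end{fact}

Parts (a) and (b) follow from the rules and $r_j+p_j\le1$. For (c), note that there cannot be $m+1$ jobs of size more than $\frac12$, and that each job $j$ kills at most one run, of length less than $\alpha p_j$.

\begin{lemma}[Waiting Jobs]\label{lem:waiting}
If $j$ is pending at $t$ and $i\in J(t)$, then $i$ is larger than $j$ or the current run of $i$ began before $j$ arrived. In particular, $p_i\ge\min\{p_j,\,t-r_j\}$.
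\end{lemma}
\begin{proof}
Suppose $i$ is smaller than $j$ and was started after $j$ arrived. By Fact~\ref{fact:basic}(a), $j$ was not pending then, so it was running. Hence $j$ was killed while the smaller job $i$ was running, which is impossible.
\end{proof}

\begin{definition}[Periods]
A \emph{$\theta$-period} is a maximal stretch of the execution during which some job of size at least $\theta$ is pending.
\end{definition}

A $\theta$-period is busy throughout, and every job started in it has size at least $\theta$.

\begin{lemma}[Opening a Period]\label{lem:opening}
A $\theta$-period opens at the arrival $t$ of a job of size at least $\theta$. Either all $m$ jobs in $J(t)$ have size at least $\theta/\sqrt2$, or the smallest of them has been running for at least $\alpha\theta$.
\end{lemma}
\begin{proof}
If the period opens with a kill, apply Fact~\ref{fact:basic}(b). Otherwise a job of size at least $\theta$ arrives and is not started. It satisfies rule~1, so it violates rule~2 or rule~3.
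\end{proof}

\section{Bounding Leftover: Busy and Idle Time}\label{sec:leftover}

Let $O_t$ and $A_t$ be the amounts of processing done in $[0,t]$ by the optimal schedule and by the algorithm, where $A_t$ \emph{includes} killed runs. Let $B_t$ and $I_t$ be the lengths of the busy and the idle part of $[0,t]$, so that $B_t+I_t=t$. The case $\kappa=\frac12$ of the next lemma is the Leftover Lemma of \cite{HKTWZ18} for this algorithm.

\begin{lemma}[Leftover]\label{lem:leftover}
For all $t\ge0$ and $0<\kappa<1$, we have $O_t-A_t\le m\bigl(\kappa^2I_t+(1-\kappa)^2B_t\bigr)$. In particular, $O_t-A_t\le mt/4$.
\end{lemma}
\begin{proof}
Put $a=\kappa^2$, $b=(1-\kappa)^2$ and $F(y)=(O_y-A_y)/m-aI_y-bB_y$. The function $F$ is continuous, piecewise linear and eventually decreasing, and $F(0)=0$. Let $t$ be its earliest maximizer, and suppose $F(t)>0$.

At busy times $F'\le-b$, so the times just before $t$ are idle. Let $J$ be the set of jobs running then. All other jobs released before $t$ are complete. For $y<t$, let $m\,v(y)$ be the number of jobs in $J$ released by time $y$. If $y$ is idle, all of these are running, so $F'(y)\le1-v(y)-a$.

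Only jobs in $J$ can have received more processing from the optimum than from the algorithm. For each of them, the excess is at most the time it has spent pending, and all of that time is busy. Hence, with all integrals taken within $[0,t]$,
\begin{equation}\label{eq:F1}
F(t)\le\int_{\text{busy}}(v-b)-\int_{\text{idle}}a .
\end{equation}
The step function $\lambda=\max\{0,\,v/b-1\}$ is nonnegative and nondecreasing, so it is a nonnegative combination of indicators of intervals $[y,t]$. As $\int_y^tF'\ge0$ for every $y$,
\begin{equation}\label{eq:F2}
0\le\int_0^t\lambda F'\le-\int_{\text{busy}}\lambda b+\int_{\text{idle}}\lambda(1-v-a).
\end{equation}
Add \eqref{eq:F1} and \eqref{eq:F2}. The busy integrand is $v-b-\lambda b\le0$. The idle integrand is $\lambda(1-v-a)-a\le0$, because $(v-b)(1-v-a)\le\frac14(1-a-b)^2=ab$. Thus $F(t)\le0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:efficiency}
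If $0\le t\le\min\{1,T\}$ and $0<\kappa<1$, then $T\le1+\alpha+\kappa^2I_t+(1-\kappa)^2B_t+(I_T-I_t)$.
\end{corollary}
\begin{proof}
We have $A_T\le P+\alpha m$ by Fact~\ref{fact:basic}(c), and $P\le O_t+m(1-t)$. Therefore
\[
m\bigl(T-t-(I_T-I_t)\bigr)\le A_T-A_t\le m(1-t)+\alpha m+(O_t-A_t).
\]
Now apply Lemma~\ref{lem:leftover}.
\end{proof}

\section{Getting Below $1.5$ on Identical Machines}\label{sec:main}

Let $\epsilon=\frac1{5000}$ and $\gamma=\frac12-\epsilon$. Let $n$ be the last job to complete, $p$ its size, and $S$ the start of its final run. To prove Theorem~\ref{thm:main}, we derive a contradiction from the assumption
\[
\alg=S+p>1+\gamma=1.4998 .
\]

\subsection{Structural Properties}

As $r_n\le1-p$, we have $S-r_n>\gamma$. By Lemma~\ref{lem:waiting}, the $m+1$ jobs of $L:=J(S)\cup\{n\}$ all have size at least $\mu:=\min\{p,\gamma\}$. Two of them share a machine in the optimal schedule. Let $k$ be the one that comes first there, so that
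\begin{equation}\label{eq:k}
p_k\ge\mu\qquad\text{and}\qquad r_k+p_k\le1-\mu .
\end{equation}
Let $s_k$ be the start of the run of $k$ that is in progress at $S$, with $s_k=S$ if $k=n$. In both cases $s_k\ge S-p_k$.

\begin{lemma}[Bin Packing]\label{lem:packing}
Let $\frac13<a\le\mu$. If $u$ precedes $S$ and $J(u)$ consists of $m$ jobs of size at least $a$, then $S\le u+1-a$.
\end{lemma}
\begin{proof}
Give weight $2$ to jobs of size more than $1-a$, weight $1$ to the other jobs of size at least $a$, and weight $0$ to the rest. Each machine of the optimal schedule carries weight at most $2$. Suppose $S-u>1-a$. We map the jobs $j\in J(u)$ to distinct jobs $j'$ of positive weight, each of which lies outside $L$ or has weight $2$. The total weight is then at least $|L|+m=2m+1$, a contradiction.

If $j\notin L$, take $j'=j$. If the run of $j$ lasts until $S$, then $p_j\ge S-u>1-a$, and again take $j'=j$. Otherwise $j\in L$ and this run is killed. Let $j'$ be the next job to complete on the same machine. It took the machine by a kill on its arrival, so $j'\notin J(u)$, its size exceeds $\sqrt2\mu$, and it completes by time $1$. If $\mu=\gamma$, then $\sqrt2\mu>\frac23$ and $j'$ has weight $2$. If $\mu<\gamma$, then $S>1$ and $j'\notin L$. Such jobs $j'$ complete on different machines, so the map is injective.
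\end{proof}

\subsection{Upper Bounding $p$: Bin-Packing Argument}

\begin{lemma}\label{lem:upper}
We have $p<\gamma$.
\end{lemma}
\begin{proof}
Suppose $p\ge\gamma$. Then \eqref{eq:k} gives $\gamma\le p_k\le1-\gamma$ and $r_k\le2\epsilon<\alpha p_k$. We use the following observation.
\begin{quote}
$(*)$ If $r_j<\alpha p_j$ and $j$ is not started on arrival, then at or before its arrival, some job of size at least $p_j$ arrives to find $m$ running jobs of size at least $p_j/\sqrt2$.
\end{quote}
This is Lemma~\ref{lem:opening} for the $p_j$-period in which $j$ waits, since no run can have lasted $\alpha p_j$ by then.

First suppose $s_k$ is the arrival of $k$. Then $S\le r_k+p_k\le1-\gamma$, so $p>2\gamma$ and $r_n<2\epsilon<\alpha p$. Job $n$ is too large to be killed, so it is not started on arrival. By $(*)$ there are $m+1$ jobs of size at least $p/\sqrt2>\frac12$, which is impossible.

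Otherwise $k$ is not started on arrival, or its first run is killed. By $(*)$ or Fact~\ref{fact:basic}(b), there is an event $u\le r_k+\alpha<0.01$ at which $m$ jobs of size at least $\gamma/\sqrt2>0.35$ are running, and $s_k$ is a completion after $u$. Kills only increase the size of the job on a machine, so the first job to complete after $u$ has size more than $0.35$. Hence $s_k>0.35$. Lemma~\ref{lem:packing} with $a=0.35$ gives $S<0.66$, so $p>0.83$ and $r_n<0.17$. Thus $k\in J(S)$ is smaller than $n$ and was started after $n$ arrived, contradicting Lemma~\ref{lem:waiting}.
\end{proof}

\subsection{Lower Bounding $p$: Efficiency Argument}

From now on $\mu=p$ and $S>1$, and \eqref{eq:k} gives
\begin{equation}\label{eq:wait}
r_k\le1-2p\qquad\text{and}\qquad s_k-r_k\ge S-p_k-r_k\ge S-1+p>\gamma .
\end{equation}
Job $n$ arrives by time $1-p$ and cannot be killed later than that, so it is pending throughout $(1-p,S)$. Let $g=\max\{0,\,1-p-s_k\}$. If $u\le1-p$ and $k$ is pending throughout $(u,s_k)$, then $I_S-I_u\le g$, and Corollary~\ref{cor:efficiency} with $\kappa=\frac12$ yields
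\begin{equation}\label{eq:eff}
\alg\le1+\alpha+\frac u4+g+p .
\end{equation}

\begin{lemma}\label{lem:lower}
We have $p>0.36$.
\end{lemma}
\begin{proof}
First suppose $g\le\epsilon$. Let $u$ be the last time that $k$ becomes pending. This is its arrival or a kill, so $u\le1-\sqrt2p$ by \eqref{eq:wait} or Fact~\ref{fact:basic}(b). Now \eqref{eq:eff} gives $\alg<1.26+0.65p$.

Next suppose $g>\epsilon$. Then $p_k\ge S-s_k>\gamma+\epsilon=\frac12$, so $k$ is never killed. It is therefore pending throughout $(r_k,s_k)\subseteq[0,1-p]$, and $B_{1-p}>\gamma$. Corollary~\ref{cor:efficiency} with $t=1-p$, $T=S$ and $\kappa=\frac23$ gives
\[
\alg\le1+\alpha+\frac{4(1-p)-3\gamma}{9}+p<1.29+0.56p .
\]
If $p\le0.36$, both bounds are less than $1.495$.
\end{proof}

Call a job \emph{large} if its size is at least $p$. We may now use Lemma~\ref{lem:packing} with $a=p$.

\begin{lemma}\label{lem:medium}
No large job is killed, $g<2\epsilon$, and $p>0.48$.
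\end{lemma}
\begin{proof}
If a large job is killed at $u$, then Fact~\ref{fact:basic}(b) and Lemma~\ref{lem:packing} give $\alg\le u+1<2-\sqrt2p<1.491$, a contradiction.

So $k$ is pending throughout $(r_k,s_k)$. By Lemma~\ref{lem:waiting}, all $m$ jobs running at time $r_k+p<s_k$ are large, and Lemma~\ref{lem:packing} gives $S\le r_k+1$. Hence
\[
1-p-s_k<(S-\gamma)-(r_k+\gamma)\le1-2\gamma=2\epsilon .
\]
Finally, \eqref{eq:eff} with $u=r_k\le1-2p$ gives $\alg<1.256+p/2$, so $p>0.48$.
\end{proof}

\subsection{A Hybrid Argument}

It remains to exclude $0.48<p<\gamma$. Let $\theta=p/\sqrt2>\frac13$. As $S>1$, Lemma~\ref{lem:packing} with $a=\theta$ implies the following.

\begin{fact}\label{fact:early}
At no time up to $\frac13$ are $m$ jobs of size at least $\theta$ running.
\end{fact}

Let $t$ be the opening of the $p$-period in which $k$ waits, so that $t\le r_k\le1-2p<0.04$. By Lemma~\ref{lem:opening} and Fact~\ref{fact:early}, the smallest job in $J(t)$ has been running for at least $\alpha p$. In particular,
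\begin{equation}\label{eq:t}
t\ge\alpha p>12\epsilon .
\end{equation}

\subsubsection{Overlapping Case: the period lasts until $S$}

Every job started in the period is large. No large job is pending at $t$ and none is ever killed, so each such run is the only run of a job that had yet to arrive at $t$. All processing in the busy interval $(t,S)$ is thus counted in $R_t$, and $m(S-t)\le R_t$. The Backlog Lemma with $e\ge\alpha p$ gives
\[
\alg=S+p\le1+\frac t2-\frac{\alpha p}{12}+p\le\frac32-\frac{\alpha p}{12}<\frac32-\epsilon,
\]
a contradiction.

\subsubsection{Disjoint Case: the period ends before $S$}

Let $r$ be the opening of the later $p$-period in which $n$ waits. Then $s_k\le r\le r_n\le1-p$, so $r-s_k\le g<\alpha p$.

Every job in $J(r)$ has size at least $\theta$. Otherwise, by Lemma~\ref{lem:opening}, the smallest one has size less than $\theta$ and has been running for at least $\alpha p$, so it belongs to $J(s_k)$. But all jobs in $J(s_k)$ are large, by Lemma~\ref{lem:waiting} and \eqref{eq:wait}.

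Let $t'\le t$ be the opening of the $\theta$-period that contains the wait of $k$, and let $H=(t',s_k)\cup(r,S)$. All of $H$ is busy.

\begin{claim}
We have $m|H|\le R_{t'}$.
\end{claim}
\begin{proof}
We show that no job receives more processing in $H$ than it contributes to $R_{t'}$.

A job of size less than $\theta$ is not started in either part of $H$ and is not in $J(r)$. So it is processed in $H$ only by a run in progress at $t'$.

Now consider a job of size at least $\theta$. A run of it that begins before $t$ is never killed, because the kill would occur before $t+\alpha<\frac13$, contrary to Facts~\ref{fact:basic}(b) and~\ref{fact:early}. As the job is not pending at $t'$, this settles the case that it arrived before $t'$. Otherwise its whole size is counted in $R_{t'}$, and it suffices to show that at most one of its runs meets $H$. This is clear if the job is large. If it is not, it is not started during the two $p$-periods. A run of it that meets $H$ then began before $t$ or is in progress at $r$, and in both cases is its last run before $S$.
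\end{proof}

Since $s_k-t>\gamma$ and $S-r>\gamma$, the claim and the Backlog Lemma give
\[
2\gamma+t-t'<|H|\le1-\frac{t'}2 .
\]
Hence $\frac t2\le t-\frac{t'}2<2\epsilon$, contradicting \eqref{eq:t}. This proves Theorem~\ref{thm:main}, given the Backlog Lemma.

\section{Bounding the Backlog}\label{sec:backlog}

\begin{proof}[Proof of Lemma~\ref{lem:backlog}]
For $j\in J(t)$, let $e_j$ be the elapsed time of its current run, and let $o_j$ be the processing it receives in $[0,t]$ in the optimal schedule. Let $X$ be the set of jobs that are complete or pending at $t$, and let $p(X)$ be their total size. Then
\begin{equation}\label{eq:R}
R_t=P-p(X)-\sum_{j\in J(t)}e_j .
\end{equation}

\paragraph{Restarted jobs.}
Call $j\in J(t)$ \emph{restarted} if it was killed before $t$, and let $h$ be the number of such jobs. Each of them has $e_j\ge e$. Otherwise the smallest job $x\in J(t)$ was in its current run when $j$ was last restarted. By Lemma~\ref{lem:waiting}, this run of $x$ began before $j$ arrived, so $j$ was killed while the smaller job $x$ was running, which is impossible.

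Consequently, the last killed run of each restarted job has length at most $t-e$. Let $W$ be the total length of all \emph{other} runs killed before $t$, and let $\Lambda=\sum_{j\in J(t)}\max\{0,\,o_j-e_j\}$.

\paragraph{A matching.}
We claim that $p(X)\ge\Lambda+W$. Consider a run of a job $j$ that starts at an event $s$ before $t$, other than the arrival of $j$. Call the job completed at $s$ the \emph{predecessor} of the run. It lies in $X$, and its size is at least $\min\{p_j,\,s-r_j\}$ by Lemma~\ref{lem:waiting}. Distinct runs have distinct predecessors. We match each term of $\Lambda+W$ to a job of $X$ that is at least as large.
\begin{compactitem}
\item If $o_j>e_j$, the current run of $j$ began at $s=t-e_j$, and $0<o_j-e_j\le\min\{p_j,\,s-r_j\}$. Match this term to the predecessor of the current run.
\item If a killed run of $j$ counted in $W$ is followed by another run of $j$ before $t$, let $s$ be the start of the next one. The killed run has length at most $\min\{p_j,\,s-r_j\}$. Match it to the predecessor of that next run, which is not a current run by the definition of $W$.
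\item If a killed run of $j$ is not followed by another run of $j$ before $t$, then $j$ is pending at $t$. Match the run to $j$ itself.
\end{compactitem}
No job is used twice, which proves the claim.

\paragraph{Three inequalities.}
We have
\begin{align}
R_t&\le m(1-t)+\Lambda,\label{eq:one}\\
R_t&\le m-\Lambda-W-he,\label{eq:two}\\
R_t&\le m(1-t)+\tfrac14mt+W+h(t-e).\label{eq:three}
\end{align}
For \eqref{eq:one}, note that after time $t$ the optimal schedule processes all jobs yet to arrive and $p_j-o_j$ units of each $j\in J(t)$. Inequality \eqref{eq:two} follows from \eqref{eq:R}, the matching, and $P\le m$. For \eqref{eq:three}, splitting $A_t$ into completed, current and killed runs gives $A_t\le p(X)+\sum_je_j+W+h(t-e)$. By \eqref{eq:R}, it follows that $R_t\le P-A_t+W+h(t-e)$. Finally, $P-A_t\le m(1-t)+\frac14mt$ by Lemma~\ref{lem:leftover}.

If $h\ge m/4$, adding \eqref{eq:one} and \eqref{eq:two} gives $2R_t\le m(2-t-\frac e4)$, which is more than we need. If $h<m/4$, adding all three inequalities gives
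\[
3R_t\le m\Bigl(3-\frac{7t}4\Bigr)+\frac m4(t-e)=3m\Bigl(1-\frac t2-\frac e{12}\Bigr).\qedhere
\]
\end{proof}

\end{document}
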